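\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\Pd}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Preferential attachment without mixing]{Preferential attachment without mixing: universality for networks built by random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study growing networks in which each new vertex is joined to $m$ old ones, chosen by an arbitrary random rule that may depend on the whole history. We show that if the laws of the chosen vertices are nearly invariant under \emph{one step} of simple random walk on the current graph, then the network has the same local limit as the Barab\'asi--Albert graph, and hence the same power-law degree distribution. No mixing assumption is made.

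The theorem covers lazy random walks whose lengths tend to infinity arbitrarily slowly, even if an adversary chooses their starting points. It also shows that, for $m\ge2$, a single walker who marks her position with decreasing probabilities $p_t$ builds a graph with the Barab\'asi--Albert local limit if and only if $p_t\to0$. The main tool is a deterministic energy inequality, valid on every increasing sequence of graphs.
\end{abstract}

\maketitle

\section{Introduction}

The Barab\'asi--Albert model \cite{BA} explains power-law degrees by a global rule: a new vertex picks its neighbors with probability exactly proportional to their degrees. It has long been proposed that random walks implement this rule locally \cite{Vaz,SK,ES}, since the stationary measure of simple random walk is proportional to the degree. This reasoning assumes that the walk has time to mix. The mixing time grows with the network, however, and depends on a geometry that the walk itself has produced.

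In this paper we remove the need for mixing. It is enough that the law of each chosen vertex changes little when one more step is taken. A walk can acquire this property after a number of steps that does not depend on the graph, when it may have seen only a vanishing fraction of the vertices. The result holds for any number of edges per vertex, so it applies to networks with cycles as well as to trees.

We define the processes in Subsections~\ref{ss:model} and~\ref{ss:BA} and discuss earlier work in Subsection~\ref{ss:app}. The results and some open problems are in Subsection~\ref{ss:res}, and Subsection~\ref{ss:ideas} outlines the proof.

\subsection{The model}\label{ss:model}

Fix an integer $m\ge1$ and a finite connected graph $G_0$ with at least one edge. Multiple edges and loops are allowed, and a loop may count once or twice in the degree. An \emph{attachment process} is a sequence of random vertices $Y_1,Y_2,\dots$, called \emph{sites}, adapted to some filtration $(\cF_i)_{i\ge0}$. The sites come in \emph{blocks}: the $k$th block consists of
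\[
Y_{k,j}:=Y_{m(k-1)+j}\in V(G_{k-1}),\qquad 1\le j\le m .
\]
The graph $G_k$ is obtained from $G_{k-1}$ by adding a vertex, named $k$, and one edge from $k$ to each site of the block.

For $m(k-1)<i\le mk$, write $H_i:=G_{k-1}$ for the graph in which $Y_i$ is chosen. Let $P_i$ be the transition matrix of simple random walk on $H_i$, and put
\[
\mu_i(y):=\Pd(Y_i=y\mid\cF_{i-1}),\qquad \eps_i:=\|\mu_iP_i-\mu_i\|_1 .
\]
We call $\eps_i$ the \emph{defect} of $\mu_i$.

\begin{definition}[Condition (S)]
Condition {\rm(S)} is the event that $\frac1I\sum_{i\le I}\eps_i\to0$ as $I\to\infty$.
\end{definition}

A small defect does not force $\mu_i$ to be near the stationary measure. On any graph, the law of a lazy walk after $L$ steps has defect at most $2/\sqrt L$, yet it is supported on a ball of radius $L$.

\subsection{The Barab\'asi--Albert model}\label{ss:BA}

The BA-model is the attachment process in which $\mu_i$ is proportional to the degree in $H_i$. Equivalently, $\eps_i=0$ for all $i$.

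The \emph{type of depth $r\ge0$} of a vertex $x$ is the isomorphism class of the subgraph induced by the ball of radius $r$ around $x$, rooted at $x$, with each vertex labelled by its degree in the whole graph. It is a \emph{tree type} if this subgraph is a tree. For a type $\sigma$, let $d(\sigma)$ be the label of the root, $q(\sigma)$ the sum of all labels, and $N_n(\sigma)$ the number of vertices of type $\sigma$ in $G_n$.

We use one known result. In the BA-model started from two vertices joined by $m$ edges, the neighborhood of a uniform vertex converges in law to that of the root in a random locally finite tree, the \emph{P\'olya-point tree}. This is due to Berger, Borgs, Chayes and Saberi \cite[Theorem 2.2]{BBCS} for $m\ge2$; for $m=1$ see Rudas, T\'oth and Valk\'o \cite{RTV}. Let $\lambda(\sigma)$ be the probability that the root of this tree has type $\sigma$. We say that $G_n$ \emph{has the BA local limit} if $N_n(\sigma)/n\to\lambda(\sigma)$ for every type $\sigma$. In that case the proportion of vertices of degree $d$ tends to the value familiar from \cite{BRST},
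\begin{equation}\label{eq:law}
\frac{2m(m+1)}{d(d+1)(d+2)},\qquad d\ge m .
\end{equation}

\subsection{Applications and earlier work}\label{ss:app}

\subsubsection{Walks with restarts}
Saram\"aki and Kaski \cite{SK} and Evans and Saram\"aki \cite{ES} attach each new vertex to the endpoints of random walks. They argued, from simulations and a mean-field calculation, that short walks already give the BA degree law. Cannings and Jordan \cite{CJ} proved that this is false for $m=1$ and walks of length one, where almost all vertices are leaves; see \cite{friend,BDW} for more on that tree. Banerjee, Bhamidi and Huang \cite{BBH} analyze trees grown by walks towards the root. Bloem-Reddy and Orbanz \cite{BO} obtain exact preferential attachment from walks whose starting point is itself degree-biased.

\subsubsection{Walks without restarts}
In the Tree Builder Random Walk \cite{FIORR,IRVZ}, a single walker adds a leaf to her position with probability $p_t$ at time $t$. For constant $p_t$ she is ballistic \cite{FIORR}. For $p_t=t^{-\gamma}$ with $\gamma\in(2/3,1]$, Engl\"ander, Iacobelli and Ribeiro \cite{EIR} proved \eqref{eq:law} with $m=1$. In the same range, Engl\"ander, Iacobelli, Pete and Ribeiro \cite{EIPR} coupled the tree exactly with the BA-tree, from a random time on, by means of strong stationary times. Their work is the closest to ours and was our starting point. Its conclusion is stronger than local convergence, but it concerns trees and needs more than $n^3$ steps to build $n$ vertices.

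\subsubsection{Robustness of linear preferential attachment}
The BA degree law and local limit are known to be stable under many changes of definition \cite{BBCS,ORS,GHHR}. In those results the attachment probabilities are assumed to be linear in the degree, up to small errors. The authors of \cite[Section 1.3.2]{EIPR} ask for a more robust explanation of the linearity itself. Under (S), no such formula for $\mu_i$ is assumed.

\subsection{Main results}\label{ss:res}

\begin{theorem}[Universality under (S)]\label{thm:main}
For every attachment process, almost surely on the event {\rm(S)}, the graph $G_n$ has the BA local limit.

The convergence is uniform in the following sense. For every type $\sigma$ and every $\eta>0$ there is $\delta=\delta(m,\sigma,\eta)>0$ such that, for all attachment processes and all $n$,
\begin{equation}\label{eq:uniform}
\Pd\Big(|E(G_0)|+\sum_{i\le mn}\eps_i\le\delta n\ \text{ and }\ \Big|\frac{N_n(\sigma)}n-\lambda(\sigma)\Big|>\eta\Big)\le e^{-\delta n}.
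\end{equation}
\end{theorem}

Thus every statistic that is continuous under local convergence has the same limit as in the BA-model. Examples are the degree distribution, the joint law of the degrees of neighbors, and the exponential growth rate of the number of spanning trees \cite{Lyons}.

For the degree distribution alone, the sites of a block may depend on each other in an almost arbitrary way.

\begin{theorem}[Degrees under a marginal condition]\label{thm:marg}
For $i$ in the $k$th block, let $\bar\eps_i$ be the defect of the law of $Y_i$ given $\cF_{m(k-1)}$. Almost surely on the event that $\frac1I\sum_{i\le I}\bar\eps_i\to0$ and that the blocks with a repeated site have density zero, the degree distribution of $G_n$ converges to \eqref{eq:law}.
\end{theorem}

\begin{example}[Triadic closure]
Let $m=2$ and let $G_0$ have no loops. Suppose that the defects of the first sites $Y_{k,1}$ tend to zero, and let $Y_{k,2}$ be one random walk step from $Y_{k,1}$. A step does not increase the defect, so the degree law is \eqref{eq:law}, although every new vertex lies on a triangle.
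\end{example}

Our first application allows any number of walkers, with or without restarts.

\begin{corollary}[Arbitrary random walk samplers]\label{cor:walks}
Suppose that $Y_i$ is the endpoint of a simple random walk on $H_i$ from an $\cF_{i-1}$-measurable vertex. Suppose that, given $\cF_{i-1}$, the length of the walk is independent of its steps and has a unimodal law $w_i$ on $\{0,1,2,\dots\}$. If $\max_s w_i(s)\to0$ almost surely, then almost surely $G_n$ has the BA local limit.
\end{corollary}

This includes geometric and Poisson lengths whose means tend to infinity, and lazy walks of deterministic length $L_i\to\infty$, at any speed. So the mean-field prediction of \cite{SK,ES} holds for every $m$ as soon as the walks are lazy and their lengths diverge.

For the second application, let $(p_t)_{t\ge1}$ be a nonincreasing sequence in $(0,1]$ with $\sum_tp_t=\infty$. At time $t$, a walker marks her position with probability $p_t$. Whenever $m$ unused marks have accumulated, a new vertex is joined to them. She then takes one step on the possibly enlarged graph. We call this the \emph{Network Builder Random Walk}; for $m=1$ it is the Tree Builder Random Walk.

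\begin{corollary}[One walker builds the BA graph]\label{cor:builder}
Let $p:=\lim_tp_t$. The following hold almost surely for the Network Builder Random Walk, from any initial graph.
\begin{enumerate}
\item[(a)] If $p=0$, then $G_n$ has the BA local limit. Moreover, the proportion of marks that are made at a vertex of current type $\sigma$ tends to $d(\sigma)\lambda(\sigma)/(2m)$.
\item[(b)] If $p\le p_0(m,\sigma,\eta)$, where $p_0>0$, then $\limsup_n|N_n(\sigma)/n-\lambda(\sigma)|\le\eta$.
\item[(c)] If $m\ge2$ and $p>0$, then $G_n$ does not have the BA local limit.
\end{enumerate}
\end{corollary}

Hence $n\,\omega(n)$ steps suffice to build $n$ vertices, where $\omega(n)\to\infty$ as slowly as we like. The case $m=1$ also gives the degree distribution in the regimes left open in \cite[Problems 1.2 and 1.3]{EIPR}.

\begin{remark}
Condition {\rm(S)} cannot determine global quantities. If $Y_i$ is a fixed vertex with probability $1/\log(i+2)$ and is degree-biased otherwise, then {\rm(S)} holds and the maximal degree has order at least $n/\log n$, instead of $\sqrt n$.
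\end{remark}

We do not know the answers to the following questions.

\begin{problem}[Constant rate]
Let $m\ge2$ and let $p_t=p$ be a small constant. Is the Network Builder Random Walk recurrent, and does its degree law have a power tail?
\end{problem}

\begin{problem}[Other walks]
Is there an analogue of Theorem~\ref{thm:main} for the non-backtracking walk, or for reversible walks whose conductances can decrease as the graph grows?
\end{problem}

\subsection{Proof ideas and technical difficulties}\label{ss:ideas}

We give each vertex $x$ a clock, which advances by $\mu_i(x)/\deg_{H_i}(x)$ at step $i$. On its own clock, $x$ receives edges at a rate equal to its degree, for any attachment process. The \emph{age} of $x$ is the final reading of its clock. In the BA-model all clocks run together, which is the classical continuous-time embedding \cite{AK,RTV}. If $N(a)$ vertices have age above $a$, then $2mN(a)$ half-edges do, so $-N'(a)=2N(a)$. Exponential ages and linear rates then give \eqref{eq:law}. Without mixing there are three difficulties.
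\begin{enumerate}
\item Different clocks may run at very different speeds. A walk on a tree crosses each edge equally often in both directions, up to one crossing; this underlies the Ray--Knight approach of \cite{BCCLS}. With cycles or restarts there is no such balance. We instead test the stationarity equation against a concave function of the \emph{remaining} clock time. The contribution of every edge is nonnegative, and it is small only if the clocks at its two ends agree.
\item The age of a vertex depends on the future, so martingale estimates do not apply to it directly. Since neighboring clocks agree, all ages can be approximately recovered from the past and a code of $o(n)$ bits. We take a union bound over codes.
\item The sites of a block are dependent, and an adversary can use the type of one site to decide where the next walk starts. A second energy argument shows that this has no effect on local statistics.
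\end{enumerate}
Energy estimates and union bounds over low-entropy descriptions are of course standard techniques. As far as we know, Theorem~\ref{thm:sync} and its use here are new.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} introduces the clocks and states the synchronization and decoupling estimates.
\item Section~\ref{sec:main} proves Theorem~\ref{thm:main}, assuming these two estimates.
\item Section~\ref{sec:appl} proves Theorem~\ref{thm:marg} and the corollaries.
\item Sections~\ref{sec:dec} and~\ref{sec:sync} prove the two estimates.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Clocks and their synchronization}

Fix a horizon $n$ and put $I:=mn$. Let $u_i(x):=\mu_i(x)/\deg_{H_i}(x)$, with $u_i(x):=0$ for $x\notin V(H_i)$. For real numbers $\psi_1,\dots,\psi_I$ and $t\in[0,I]$, write $u_t:=u_{\lceil t\rceil}$ and $\psi_t:=\psi_{\lceil t\rceil}$, and define
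\[
A_t^\psi(x):=\int_t^I\psi_su_s(x)\,ds .
\]
We omit $\psi$ when $\psi\equiv1$. Thus $A_t(x)$ is the time remaining on the clock of $x$, and $A(x):=A_0(x)$ is the age of $x$. Note that
\begin{equation}\label{eq:ages}
\sum_xA(x)\le I .
\end{equation}
The birth time of vertex $k$ and of its $m$ edges is $b:=mk$. Vertices and edges of $G_0$ have $b:=0$. So $e\in H_i$ exactly when $i>b(e)$. For an edge $e=xy$ that is not a loop, put
\[
\Delta_e^\psi:=\max_{b(e)\le t\le I}|A^\psi_t(x)-A^\psi_t(y)|,\qquad \ell_e:=A_{b(e)}(x)+A_{b(e)}(y).
\]

\begin{theorem}[Synchronization]\label{thm:sync}
Let $H_1\subset\dots\subset H_I$ be finite graphs without isolated vertices, and let $\mu_i$ be any probability measure on $V(H_i)$, with defect $\eps_i$. Then, for all $\psi\in[0,1]^I$,
\[
\sum_e\ell_e\le I\qquad\text{and}\qquad\sum_ee^{-\ell_e/2}\,(\Delta^\psi_e)^3\le6\sum_{i\le I}\eps_i .
\]
\end{theorem}

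This is a deterministic statement; its proof is postponed to Section~\ref{sec:sync}.

\subsection{Asymptotic conventions}

From now on we consider a sequence of realizations, possibly of different attachment processes, with horizons $n\to\infty$ and
\begin{equation}\label{eq:small}
|E(G_0)|+\sum_{i\le I}\eps_i=o(n).
\end{equation}
A realization consists of $G_0$, the sites $Y_i$ and the laws $\mu_i$, $i\le I$. The symbol $o(n)$ refers to this sequence. The objects below may depend on $n$ and on the \emph{entire} realization.

\emph{Weights} are arrays $(\psi_i)_{i\le I}$ bounded by a constant independent of $n$. A family of $O(n)$ numbers is \emph{mostly small} if, for each $\eta>0$, only $o(n)$ of them exceed $\eta$ in absolute value. A uniformly bounded, mostly small family has sum $o(n)$.

For $\psi\in[0,1]^I$ and any $M$, Theorem~\ref{thm:sync} shows that at most $I/M+6e^{M/2}\eta^{-3}\sum_i\eps_i$ edges have $\Delta_e^\psi>\eta$. By linearity in $\psi$, we conclude that
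\begin{equation}\label{eq:sync}
(\Delta^\psi_e)_e\ \text{ is mostly small, for all weights }\psi .
\end{equation}

\begin{lemma}[Clock increments are small]\label{lem:rho}
Let $\rho_i:=\max_xu_i(x)$. Then $\sum_{i\le I}\rho_i=o(n)$.
\end{lemma}

\begin{proof}
For any function $F$ on $V(H_i)$,
\begin{equation}\label{eq:parts}
\sum_{e=xy\in H_i}(F(x)-F(y))(u_i(x)-u_i(y))=\sum_xF(x)(\mu_i-\mu_iP_i)(x).
\end{equation}
Taking $F=u_i\le1$ gives $\sum_{e=xy}(u_i(x)-u_i(y))^2\le\eps_i$. Fix $L$ and let $i>mL$. Then $H_i$ contains a connected set of $L$ vertices that includes a maximum point of $u_i$. By Cauchy--Schwarz, $u_i\ge\rho_i-\sqrt{L\eps_i}$ on this set. Since $\sum_x u_i(x)\le1$, we get $\rho_i\le1/L+\sqrt{L\eps_i}$. Sum over $i$, use \eqref{eq:small}, and let $L\to\infty$.
\end{proof}

\subsection{Slow fields}

\begin{definition}[Slow field]
A function $\theta:V(G_n)\times[0,\infty)\to\mathbb R$ is a \emph{slow field} if:
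\begin{enumerate}
\item[(F1)] $\theta(x,\cdot)$ is Lipschitz, and $|\theta(x,a)|$ and $|\theta'(x,a)|$ are at most $Ce^{-a/2}$, where $'$ is the derivative in $a$ and $C$ does not depend on $x$ or $n$;
\item[(F2)] the numbers $\sup_{a\le A(k)}|\theta(k,a)-\theta(Y_{k,j},a)|$, for $k\le n$ and $j\le m$, are mostly small.
\end{enumerate}
We write $\theta_t(x):=\theta(x,A_t(x))$ and $\bar\theta(k):=\theta(k,A(k))$.
\end{definition}

We also use the remaining time $a$ to parametrize the life of a vertex. For all but finitely many $a\in(0,A(x))$ there is a unique $i$ with $A_i(x)<a<A_{i-1}(x)$. Let $\psi(x,a):=\psi_i$, and let $\tau(x,a)$ be the type of $x$ in $H_i$, of the depth under consideration. Set $\psi(x,a):=0$ for $a>A(x)$ and $\Psi(x,a):=\int_0^a\psi(x,s)\,ds$. Then $\Psi(x,A_t(x))=A^\psi_t(x)$. For a function $\vartheta(x,a)$, define
\[
S[\vartheta]:=\sum_x\int_0^{A(x)}\vartheta(x,a)\,da,\qquad S_\sigma[\vartheta]:=\sum_x\int_0^{A(x)}\vartheta(x,a)\one\{\tau(x,a)=\sigma\}\,da .
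\]
Finally, put $B[\theta]:=\sum_{k\le n}\bar\theta(k)$. Inside $\mu_i(\cdot)$, the symbol $\one_\sigma$ is the indicator of type $\sigma$ in $H_i$.

\begin{lemma}[Properties of slow fields]\label{lem:slow}
Let $\theta$ be a slow field and let $\psi$ be weights.
\begin{enumerate}
\item[(a)] Over the edges $e=xy$, the following numbers are mostly small:
\[
\sup_{t\ge b(e)}|\theta_t(x)-\theta_t(y)|,\qquad\sup_{t_2\ge t_1\ge b(e)}\Big|\int_{t_1}^{t_2}\big(\theta_t(x)u_t(x)-\theta_t(y)u_t(y)\big)dt\Big| .
\]
Moreover, writing $k(i)$ for the block of $i$,
\begin{equation}\label{eq:site}
\sum_{i\le I}|\theta_i(Y_i)-\bar\theta(k(i))|=o(n).
\end{equation}
\item[(b)] The field $e^{-a}\Psi(x,a)$ is slow. For every fixed $q\ge1$, so is
\[
\Theta(x,a):=\int_0^ae^{-q(a-s)}\theta(x,s)\psi(x,s)\,ds .
\]
\item[(c)] We have
\begin{align}
\sum_i\psi_i\,\mu_i(\theta_i\one_\sigma)&=d(\sigma)\,S_\sigma[\theta\psi]+o(n),\label{eq:cv1}\\
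\sum_i\psi_i\,\mu_i(\theta_i)&=2m\,S[\theta\psi]+o(n).\label{eq:cv2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|\psi|\le1$ and ignore the $o(n)$ edges of $G_0$. Let $e$ join $k$ to its site $y$, and let $\kappa_e$ be the supremum in (F2). By the envelope in (F1), the numbers
\[
\kappa_e':=\int_0^{A(k)}|\theta(k,a)-\theta(y,a)|\,da\le\int_0^\infty\min(\kappa_e,2Ce^{-a/2})\,da
\]
are mostly small too.

(a) The first supremum is at most $\kappa_e+C\Delta_e$. The integral of $\theta_t(x)u_t(x)$ over $[t_1,t_2]$ equals that of $\theta(x,\cdot)$ over $[A_{t_2}(x),A_{t_1}(x)]$. Hence the second supremum is at most $\kappa'_e+2C\Delta_e$, and \eqref{eq:sync} applies. For \eqref{eq:site}, note that $\bar\theta(k)=\theta_{mk}(k)$. For $i$ in block $k$, the difference $|\theta_i(Y_i)-\theta_{mk}(Y_i)|$ is at most $C$ times the sum of $\rho$ over the block. Now use Lemma~\ref{lem:rho}.

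(b) Given $a\le A(k)$, choose $t\ge b(e)$ with $A_t(k)=a$. Since $\Psi(y,\cdot)$ is $1$-Lipschitz,
\[
|\Psi(k,a)-\Psi(y,a)|\le\Delta_e^\psi+\Delta_e .
\]
As $|\Psi(x,a)|\le a$, the field $e^{-a}\Psi$ is slow. Next let $\Phi(x,a):=\int_0^a\theta(x,s)\psi(x,s)\,ds$. Integration by parts gives
\begin{equation}\label{eq:Phi}
\sup_{a\le A(k)}|\Phi(k,a)-\Phi(y,a)|\le\kappa'_e+3C(\Delta_e^\psi+\Delta_e).
\end{equation}
Since $\Theta(x,a)=\Phi(x,a)-q\int_0^ae^{-q(a-s)}\Phi(x,s)\,ds$, property (F2) follows for $\Theta$. Property (F1) follows from $|\Theta|\le2Ce^{-a/2}$ and $\Theta'=\theta\psi-q\Theta$.

(c) Replacing $\theta_i$ by $\int_{i-1}^i\theta_t\,dt$ changes either sum by at most $C\sum_i\rho_i=o(n)$. Write $\mu_i(x)=\deg_{H_i}(x)u_i(x)$ and substitute $a=A_t(x)$. This gives \eqref{eq:cv1}. It also shows that the sum in \eqref{eq:cv2} is, up to $o(n)$, the sum of $\Phi(x,A_{b(e)}(x))$ over all half-edges $(x,e)$. These terms are bounded by $2C$. By \eqref{eq:sync} and \eqref{eq:Phi}, the $2m$ half-edges born with vertex $k$ each contribute $\Phi(k,A(k))$, up to mostly small errors.
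\end{proof}

\begin{lemma}[Slow fields detect weights]\label{lem:null}
Let $\psi$ be weights such that $\sum_i\psi_i\mu_i(\theta_i)=o(n)$ for every slow field $\theta$. Then the numbers $\max_t|A_t^\psi(x)|$, $x\in V(G_n)$, are mostly small.
\end{lemma}

\begin{proof}
Assume $|\psi|\le1$ and take $\theta=e^{-a}\Psi$. By \eqref{eq:cv2}, we have $S[e^{-a}\Psi\Psi']=o(n)$. The function $\Psi(x,\cdot)$ is $1$-Lipschitz and vanishes at $0$, so
\[
\int_0^{A(x)}e^{-a}\Psi\Psi'\,da\ge\frac12\int_0^{A(x)}e^{-a}\Psi^2\,da\ge\frac16e^{-A(x)}\max_a|\Psi(x,a)|^3 .
\]
By \eqref{eq:ages}, at most $I/M$ vertices have $A(x)>M$. The claim follows.
\end{proof}

\subsection{Decoupling}

A \emph{rule} is a fixed recipe that produces, from $G_0$ and $Y_1,\dots,Y_{i-1}$, a function $f_i$ on $V(H_i)$, bounded by a constant that depends only on the rule. Section~\ref{sec:main} uses countably many rules, indexed by finite lists of types and integers. We fix this collection once and for all.

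Block $k$ is \emph{$(D,L)$-crowded} if, for some $j\ne j'$, the sites $Y_{k,j}$ and $Y_{k,j'}$ are joined in $G_{k-1}$ by a path of at most $L$ edges, possibly none, all of whose vertices have degree at most $D$.

\begin{proposition}[Decoupling]\label{prop:dec}
There are events $\cA_1,\cA_2,\dots$, depending on $n$, with $\Pd(\cA_l^c)\le e^{-c_ln}$ for $n\ge n_l$, where $c_l>0$ and $n_l$ do not depend on the process, such that the following holds. Call a sequence of realizations \emph{regular} if it satisfies \eqref{eq:small} and, for each $l$, eventually lies in $\cA_l$. Along every regular sequence:
\begin{enumerate}
\item[(a)] for every rule $f$ in our collection and every slow field $\theta$,
\[
\sum_if_i(Y_i)\theta_i(Y_i)=\sum_i\mu_i(f_i\theta_i)+o(n);
\]
\item[(b)] for all $D$ and $L$, only $o(n)$ blocks are $(D,L)$-crowded.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:dec}. The point of (a) is that $\theta$ need not be adapted.

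\section{Proof of Theorem \ref{thm:main}: Universality under (S)}\label{sec:main}

Fix a regular sequence. By \eqref{eq:site}, Proposition~\ref{prop:dec}(a) and \eqref{eq:cv2}, every slow field satisfies
\begin{equation}\label{eq:B}
mB[\theta]=\sum_i\mu_i(\theta_i)+o(n),\qquad B[\theta]=2S[\theta]+o(n).
\end{equation}
Integrating $\theta'$ over the life of each vertex then gives
\begin{equation}\label{eq:exp}
S[\theta']=2S[\theta]-\sum_x\theta(x,0)+o(n).
\end{equation}
This is the weak form of the statement that ages are exponential with rate $2$.

\begin{proposition}\label{prop:ind}
For every tree type $\sigma$ there is a constant $\lambda^*(\sigma)$, depending only on $m$ and $\sigma$, such that along every regular sequence
\begin{equation}\label{eq:ind}
S_\sigma[\theta\psi]=\lambda^*(\sigma)S[\theta\psi]+o(n)
\end{equation}
for all slow fields $\theta$ and all weights $\psi$, and $N_n(\sigma)=\lambda^*(\sigma)n+o(n)$.
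\end{proposition}

We argue by induction on the depth. Fix $r\ge0$ and assume the proposition for all depths below $r$. For $r=0$ nothing is assumed.

\subsection{Asymptotic independence of the sites}

A \emph{test} is either the constant $1$ or the indicator of a tree type of depth less than $r$. At a site of block $k$, it is evaluated in $G_{k-1}$. Put $\pi(1):=1$ and $\pi(\one_\sigma):=d(\sigma)\lambda^*(\sigma)/(2m)$. By \eqref{eq:cv1}, \eqref{eq:cv2} and the induction hypothesis, every test $f$ satisfies
\begin{equation}\label{eq:E}
\sum_i\psi_i\mu_i(\theta_if)=\pi(f)\sum_i\psi_i\mu_i(\theta_i)+o(n)
\end{equation}
for all slow fields and all weights.

Let $\sigma$ be a tree type of depth $r$ with labels at most $D$. The type of a vertex changes exactly when a site falls in its ball, and then the sum of the labels increases. So a vertex $x$ that ever has type $\sigma$ has it during a single interval $J(x)=(t_1(x),t_2(x)]$. Here $t_1(x)=mk$ if $G_k$ is the first graph in which $x$ has this type. Likewise $t_2(x)=mk'$ if $G_{k'}$ is the first later graph in which it does not, and $t_2(x)=I$ if there is no such $k'\le n$. Sums involving $J(x)$ range over these vertices $x$.

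At time $t_1(x)$, identify the ball of $x$ with a fixed representative of $\sigma$ by some deterministic convention. For a vertex $v$ of $\sigma$, let $v(x)$ be its image and $d_v$ its label.

All these balls lie in the subgraph of $G_n$ formed by the edges that are among the $D$ oldest at both of their endpoints. This subgraph has degrees at most $D$. Hence:
\begin{equation}\label{eq:mult}
\text{each vertex and each edge lies in the type-$\sigma$ ball of only $O(1)$ vertices $x$.}
\end{equation}

\begin{lemma}\label{lem:fact}
Let $f^1,\dots,f^m$ be tests and let $\theta$ be a slow field.
\begin{enumerate}
\item[(a)] We have
\[
\sum_k\bar\theta(k)\prod_jf^j(Y_{k,j})=B[\theta]\prod_j\pi(f^j)+o(n).
\]
\item[(b)] For $\sigma$ and $v$ as above and $1\le h\le m$,
\[
\sum_k\sum_{x:\,mk\in J(x)}\theta_{mk}(x)\,\one\{Y_{k,h}=v(x)\}\prod_{j\ne h}f^j(Y_{k,j})
=\frac{d_v}m\,S_\sigma[\theta]\prod_{j\ne h}\pi(f^j)+o(n).
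\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_k$ be a bounded quantity determined by $G_0$ and the sites preceding $Y_{k,j}$, and let $f$ be a test. Then
\begin{equation}\label{eq:peel}
\sum_k\bar\theta(k)Z_kf(Y_{k,j})=\pi(f)\sum_k\bar\theta(k)Z_k+o(n).
\end{equation}
To see this, put $\psi_i:=Z_k$ for $i=m(k-1)+j$ and $\psi_i:=0$ otherwise. By \eqref{eq:site} and Proposition~\ref{prop:dec}(a), the two sums in \eqref{eq:peel} equal $\sum_i\psi_i\mu_i(\theta_if)$ and $\sum_i\psi_i\mu_i(\theta_i)$, up to $o(n)$. Now apply \eqref{eq:E}. We use \eqref{eq:peel} only for the countably many products $Z_k$ that appear in this proof, and we include the corresponding rules in our collection. Applying \eqref{eq:peel} for $j=m,m-1,\dots,1$ proves (a).

For (b), let $g_i(y):=\#\{x:i\in J(x),\ v(x)=y\}$. This is a rule, bounded because of \eqref{eq:mult}. Each $x$ contributes at most one nonzero term to the left side of (b), since it then loses type $\sigma$. Apply Lemma~\ref{lem:slow}(a) along the path from $x$ to $v(x)$, and along the edge from $Y_{k,h}$ to $k$. By \eqref{eq:mult}, we may thus replace $\theta_{mk}(x)$ by $\bar\theta(k)$ at a total cost of $o(n)$. The left side becomes
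\[
\sum_k\bar\theta(k)\,g_{mk}(Y_{k,h})\prod_{j\ne h}f^j(Y_{k,j}).
\]
Remove the factors with $j>h$ by \eqref{eq:peel}, and then use \eqref{eq:site} and Proposition~\ref{prop:dec}(a). Up to $o(n)$, we obtain $\prod_{j>h}\pi(f^j)$ times
\[
T:=\sum_i\psi_i\,\mu_i(g_i\theta_i),\qquad\psi_i:=\begin{cases}\prod_{j<h}f^j(Y_{k,j}),&i=m(k-1)+h,\\0,&\text{otherwise.}\end{cases}
\]

It remains to handle the earlier sites, which may influence where the $h$th site is sampled. Let $c:=\frac1m\prod_{j<h}\pi(f^j)$. For every slow field $\vartheta$, we get from \eqref{eq:site}, Proposition~\ref{prop:dec}(a), part (a) and \eqref{eq:B} that
\[
\sum_i\psi_i\mu_i(\vartheta_i)=mc\,B[\vartheta]+o(n)=c\sum_i\mu_i(\vartheta_i)+o(n).
\]
By Lemma~\ref{lem:null}, the numbers $\max_t|A_t^{\psi-c}(y)|$ are therefore mostly small. By Lemma~\ref{lem:rho},
\[
T=d_v\sum_x\int_{J(x)}\theta_t(v(x))\,\psi_t\,u_t(v(x))\,dt+o(n),
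\]
and each integral is at most $2C$ in absolute value. The function $t\mapsto\theta_t(y)$ is bounded by $C$ and has total variation at most $2C$. Integrating by parts, we see that replacing $\psi_t$ by $c$ changes the integral by at most $4C\max_t|A^{\psi-c}_t(v(x))|$. These errors are mostly small, by \eqref{eq:mult}. Finally, Lemma~\ref{lem:slow}(a) and \eqref{eq:mult} allow us to replace $v(x)$ by $x$. This gives $T=c\,d_vS_\sigma[\theta]+o(n)$.
\end{proof}

\subsection{The balance equation: Proof of Proposition \ref{prop:ind}}

Let $\sigma$ be a tree type of depth $r$, with largest label $D$, and put $q:=q(\sigma)$. For a slow field $\theta$, let $\mathrm{In}[\theta]$ be the sum of $\theta_{t_1(x)}(x)$ over the vertices that ever have type $\sigma$. Let $\mathrm{Out}[\theta]$ be the sum of $\theta_{t_2(x)}(x)$ over those that later lose it. Integrating $\theta'$ over each $J(x)$ gives
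\begin{equation}\label{eq:inout}
S_\sigma[\theta']=\mathrm{In}[\theta]-\mathrm{Out}[\theta]-\sum_{x\text{ of type }\sigma\text{ in }G_n}\theta(x,0).
\end{equation}
By \eqref{eq:mult}, a block makes only $O(1)$ vertices gain or lose type $\sigma$. By Proposition~\ref{prop:dec}(b), we may therefore disregard the $(D,2r+1)$-crowded blocks, here and in the sums of Lemma~\ref{lem:fact}. We also disregard the $o(n)$ vertices that have type $\sigma$ in $G_0$.

In an uncrowded block, a vertex loses type $\sigma$ if and only if exactly one site falls in its ball. Summing Lemma~\ref{lem:fact}(b) over $v$ and $h$, with constant tests, we obtain
\[
\mathrm{Out}[\theta]=q\,S_\sigma[\theta]+o(n).
\]

There are two ways to acquire type $\sigma$ in an uncrowded block $k$.

\emph{Birth.} For $r=0$, the new vertex has type $\sigma$ exactly when the label of $\sigma$ is $m$. For $r\ge1$, its ball consists of itself and the old balls of radius $r-1$ around its sites.

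\emph{Change of type.} An old vertex $x$ has some type $\sigma'$, and exactly one site $Y_{k,h}=v(x)$ lies in its ball, at distance $j$ from $x$. The new ball consists of the old ball, the vertex $k$ if $j\le r-1$, and the old balls of radius $r-j-2$ around the other sites if $j\le r-2$.

In both cases, if the outcome is $\sigma$, then the old balls involved are subgraphs of a tree with labels at most $D$. So they have tree types with labels at most $D$. Conversely, when they have such types, they are pairwise disjoint and non-adjacent, and each contains only one site, because the block is uncrowded. The outcome is then determined by their types and by $v$: the sites in the new ball have their labels raised by one, and are joined to $k$ if $k$ lies in the new ball.

Thus entries into $\sigma$ correspond exactly to a finite list of the configurations counted in Lemma~\ref{lem:fact}, and this list depends only on $m$ and $\sigma$. Consequently
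\[
\mathrm{In}[\theta]=\iota(\sigma)B[\theta]+\sum_{\sigma'}Q(\sigma',\sigma)S_{\sigma'}[\theta]+o(n).
\]
The sum runs over finitely many tree types $\sigma'$ of depth $r$ with $q(\sigma')<q$. The constants $\iota$ and $Q$ depend only on $m$ and the types.

We now use a second induction, on $q$, so we may assume \eqref{eq:ind} for each $\sigma'$. Define
\begin{equation}\label{eq:rec}
\lambda^*(\sigma):=\frac{2\iota(\sigma)+\sum_{\sigma'}Q(\sigma',\sigma)\lambda^*(\sigma')}{q+2}.
\end{equation}
By \eqref{eq:B}, equation \eqref{eq:inout} becomes
\begin{equation}\label{eq:bal}
S_\sigma[\theta'+q\theta]+\sum_{x\text{ of type }\sigma\text{ in }G_n}\theta(x,0)=(q+2)\lambda^*(\sigma)S[\theta]+o(n).
\end{equation}
Apply this to the field $\Theta$ of Lemma~\ref{lem:slow}(b), for which $\Theta(x,0)=0$ and $\Theta'+q\Theta=\theta\psi$. By \eqref{eq:exp}, we have $(q+2)S[\Theta]=S[\theta\psi]+o(n)$, and \eqref{eq:ind} follows.

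Next apply \eqref{eq:bal} to $\theta(x,a)=e^{-qa}$. Its left side is then $N_n(\sigma)$, while \eqref{eq:exp} gives $(q+2)S[\theta]=n+o(n)$. Hence $N_n(\sigma)=\lambda^*(\sigma)n+o(n)$. \qed

\medskip
For $r=0$, recursion \eqref{eq:rec} reads $(d+2)\lambda^*(d)=2\cdot\one\{d=m\}+(d-1)\lambda^*(d-1)$. Its solution is \eqref{eq:law}.

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a fixed attachment process. By the Borel--Cantelli lemma, almost surely on (S) its realizations with horizons $n=1,2,\dots$ form a regular sequence. So $N_n(\sigma)/n\to\lambda^*(\sigma)$ for every tree type.

This applies to the BA-model itself. Comparing with the result quoted in Subsection~\ref{ss:BA}, we get $\lambda^*=\lambda$ on tree types. The $\lambda$-mass of the tree types of each depth is one, so only $o(n)$ vertices have other types. Hence $N_n(\sigma)/n\to\lambda(\sigma)$ for all types, along every regular sequence. This proves the first assertion.

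For \eqref{eq:uniform}, we claim that for some $l$, every realization in $\cA_1\cap\dots\cap\cA_l$ with $|E(G_0)|+\sum_{i\le I}\eps_i\le n/l$ has $|N_n(\sigma)/n-\lambda(\sigma)|\le\eta$. Otherwise, one counterexample for each $l$ would form a regular sequence, which is a contradiction.

For $\delta\le1/l$, the event in \eqref{eq:uniform} is therefore contained in $\cA_1^c\cup\dots\cup\cA_l^c$. It is empty unless $n\ge1/\delta$. Taking $\delta$ small enough gives the bound.
\end{proof}

\section{Proof of Theorem \ref{thm:marg} and of the corollaries}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:marg}]
Define the clocks using the laws of the $Y_i$ given $\cF_{m(k-1)}$, in place of the $\mu_i$, and keep the same notation. Theorem~\ref{thm:sync} and Lemmas~\ref{lem:rho} and~\ref{lem:slow} are deterministic, so they still hold. Proposition~\ref{prop:dec}(a) holds for rules that depend only on the earlier blocks, by Remark~\ref{rem:blocks} below. Hence \eqref{eq:B} and \eqref{eq:exp} hold too.

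Now take the type of a vertex to be its degree $d$. Only $o(n)$ blocks have a repeated site. In the other blocks, each site moves from its degree to the next one. By Lemma~\ref{lem:rho}, Proposition~\ref{prop:dec}(a) and \eqref{eq:cv1},
\[
\mathrm{Out}[\theta]=\sum_i\theta_i(Y_i)\one\{\deg_{H_i}(Y_i)=d\}+o(n)=d\,S_d[\theta]+o(n).
\]
In the same way, $\mathrm{In}[\theta]=\one\{d=m\}B[\theta]+(d-1)S_{d-1}[\theta]+o(n)$. The argument from \eqref{eq:rec} onwards is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:walks}]
If the walk starts at $x$, then $\mu_i=\sum_sw_i(s)P_i^s(x,\cdot)$. With $w_i(-1):=0$, unimodality gives
\begin{equation}\label{eq:defect}
\eps_i\le\sum_{s\ge0}|w_i(s)-w_i(s-1)|=2\max_sw_i(s).
\end{equation}
So (S) holds almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:builder}]
Let $t_i\ge i$ be the time of the $i$th mark, with $t_0:=0$. Let $\cF_i$ be the history up to the end of step $t_i$. Given $\cF_{i-1}$, and writing $t:=t_{i-1}$, the walker takes $s$ steps on $H_i$ before the next mark with probability
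\[
w_i(s)=p_{t+s+1}\prod_{j=1}^s(1-p_{t+j}).
\]
This is nonincreasing in $s$, so $\eps_i\le2p_{t+1}\le2p_i$ by \eqref{eq:defect}. The first claim of (a) follows from Theorem~\ref{thm:main}. Part (b) follows from \eqref{eq:uniform} and the Borel--Cantelli lemma, with $p_0:=\delta/(4m)$.

For the second claim of (a), let $\sigma$ be a tree type. Apply Lemma~\ref{lem:fact}(a) with one test equal to $\one_\sigma$ and the others constant. Choose $\theta$ to be a compactly supported Lipschitz function of $a$, with values in $[0,1]$ and equal to $1$ on $[0,M]$. By \eqref{eq:ages}, we have $\bar\theta(k)=1$ for all but $mn/M$ values of $k$. Letting $M\to\infty$ gives the limit $d(\sigma)\lambda(\sigma)/(2m)$. For each depth these limits sum to one, since \eqref{eq:law} has mean $2m$. So the other types have limit zero.

For (c), the second mark of a block is made one time unit after the first with conditional probability at least $p$. The two sites are then adjacent or equal, so the new vertex lies on a triangle or a double edge. Almost surely this happens for a set of vertices of lower density at least $p$, whereas the BA local limit is a tree.
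\end{proof}

\section{Proof of Proposition \ref{prop:dec}: Decoupling}\label{sec:dec}

\subsection{Crowded blocks}

Let $U_i$ be the set of vertices joined to an earlier site of the block of $i$ by a path as in the definition of $(D,L)$-crowding. This set is $\cF_{i-1}$-measurable, and its total degree is at most $C':=m(L+1)D^{L+1}$. Thus $\mu_i(U_i)\le C'\rho_i$. By the Azuma--Hoeffding inequality, the event
\[
\#\{i\le I:Y_i\in U_i\}\le C'\sum_i\rho_i+\eta n
\]
fails with probability at most $e^{-\eta^2n/(2m)}$. We put these events on our list, for all $D$ and $L$ and all $\eta\in\{1,1/2,1/3,\dots\}$. Part (b) follows from Lemma~\ref{lem:rho}.

\subsection{Codes and predictable fields}

Fix a rule $f$ with $|f|\le D$, an integer $C\ge1$ and $\eta\in\{1,1/2,1/3,\dots\}$. The functions on $[0,\infty)$ that satisfy (F1) with constant $C$ form a totally bounded set in the supremum norm. Let $\mathcal N$ be a finite $\eta$-net in this set. For an integer $K\ge1$, a \emph{code} consists of:
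\begin{itemize}
\item a set $R$ with $V(G_0)\subset R\subset V(G_0)\cup\{1,\dots,n\}$ and $|R|\le3n/K$;
\item integers $z_x\ge0$ for $x\in R$, with $\sum_x z_x\le mn/\eta$;
\item functions $\varphi_x\in\mathcal N$ for $x\in R$.
\end{itemize}
Codes are deterministic objects. Their number is at most
\[
\sum_{s\le3n/K}\binom ns\cdot\max_{s\le3n/K}\binom{\lfloor mn/\eta\rfloor+s}{s}|\mathcal N|^s\le e^{\beta(K)n}
\]
for large $n$, where $\beta(K)\to0$ as $K\to\infty$, with $m$, $C$ and $\eta$ fixed.

Call $Y_{k,1}$ the \emph{parent} of vertex $k$. Given a code and $x\in V(H_i)$, follow parents $x=x_0,x_1,\dots,x_j=x^*$ until the first vertex of $R$ is reached. Define
\[
T_i(x):=\int_0^iu_s(x)\,ds+\sum_{l=1}^j\int_0^{b(x_{l-1})}u_s(x_l)\,ds,\qquad
\hat\theta_i(x):=\varphi_{x^*}\big((\eta z_{x^*}-T_i(x))^+\big).
\]
The function $\hat\theta_i$ is $\cF_{i-1}$-measurable. Hence the variables $f_i(Y_i)\hat\theta_i(Y_i)-\mu_i(f_i\hat\theta_i)$ are martingale differences, bounded by $2CD$. Their sum over $i\le I$ exceeds $\eta n$ in absolute value with probability at most $2e^{-\gamma n}$, where $\gamma:=\eta^2/(8mC^2D^2)$.

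Fix $K$ with $\beta(K)\le\gamma/2$. Let $\cA(f,C,\eta)$ be the event that this sum is at most $\eta n$ in absolute value for every code. It fails with probability at most $2e^{-\gamma n/2}$ for large $n$. We put all these events on our list.

\subsection{Encoding a slow field}

Consider a regular sequence and a slow field $\theta$ with constant $C$. Call vertex $k$ \emph{bad} if, for the edge $e$ to its parent, either $\Delta_e$ or the supremum in (F2) exceeds $\eta/K^2$. By \eqref{eq:sync} and (F2), only $o(n)$ vertices are bad.

The \emph{generation} of a vertex is the number of parent steps needed to reach $G_0$. Choose a residue class of generations modulo $K$ that contains at most $n/K$ new vertices. Let $R$ consist of this class, the bad vertices and $V(G_0)$. For $x\in R$, put $z_x:=\lfloor A(x)/\eta\rfloor$ and choose $\varphi_x\in\mathcal N$ within $\eta$ of $\theta(x,\cdot)$. By \eqref{eq:ages}, this is a code when $n$ is large.

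Every chain $x_0,\dots,x_j$ as above now has $j<K$, and none of $x_0,\dots,x_{j-1}$ is bad. By the definition of $T_i$,
\[
A(x^*)-T_i(x)-A_i(x)=\sum_{l=1}^j\big(A_{b(x_{l-1})}(x_l)-A(x_{l-1})\big).
\]
Each term is at most $\eta/K^2$ in absolute value. So the argument of $\varphi_{x^*}$ is within $2\eta$ of $a:=A_i(x)$.

We also have $A(x_l)\ge A_{b(x_{l-1})}(x_l)\ge A(x_{l-1})-\eta/K^2$, and therefore $A(x_l)\ge a-\eta/K$ for all $l$. Using the bound in (F2) at $\min(a,A(x_l))$ and the Lipschitz bound, we get
\[
|\theta(x_l,a)-\theta(x_{l+1},a)|\le\eta/K^2+2C\eta/K .
\]
Summing over $l$ and including the errors from rounding and from the net gives
\[
|\hat\theta_i(x)-\theta_i(x)|\le(2+4C)\eta\qquad\text{for all $i\le I$ and $x\in V(H_i)$.}
\]
On $\cA(f,C,\eta)$, the two sums in Proposition~\ref{prop:dec}(a) therefore differ by at most $\big(1+2mD(2+4C)\big)\eta n$. Since $\eta$ is arbitrary, part (a) follows. \qed

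\begin{remark}\label{rem:blocks}
Suppose that, for $i$ in block $k$, the measure $\mu_i$ is the law of $Y_i$ given $\cF_{m(k-1)}$, and that $f_i$ depends only on the earlier blocks. Then $\hat\theta_i$ is $\cF_{m(k-1)}$-measurable. The sum above splits into $m$ martingales for the filtration $(\cF_{mk})_k$, one for each position in the block. So the proof of {\rm(a)} applies with a different constant $\gamma$.
\end{remark}

\section{Proof of Theorem \ref{thm:sync}: Synchronization of the clocks}\label{sec:sync}

The first bound follows from
\[
\sum_e\ell_e\le\sum_{i\le I}\sum_x\deg_{H_i}(x)u_i(x)=I .
\]

For the second, apply \eqref{eq:parts} with $i=\lceil t\rceil$ and $F=F_t:=1-e^{-A_t^\psi}$. Since $0\le F_t\le1$ and $\mu_i-\mu_iP_i$ has total mass zero, the right side of \eqref{eq:parts} is at most $\eps_i/2$. Multiply by $\psi_t$ and integrate over $t\in[0,I]$. An edge, once present, is never removed, so we obtain
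\begin{equation}\label{eq:energy}
\sum_eW_e\le\frac12\sum_{i\le I}\eps_i,\qquad W_e:=\int_{b(e)}^I(F_t(x)-F_t(y))\,\psi_t\,(u_t(x)-u_t(y))\,dt .
\end{equation}

Fix $e=xy$, write $b:=b(e)$, and put
\[
\delta_t:=A_t^\psi(x)-A^\psi_t(y),\qquad s_t:=\tfrac12\big(A^\psi_t(x)+A_t^\psi(y)\big).
\]
Both functions are piecewise linear and vanish at $t=I$. The function $s_t$ is nonincreasing, with $s_b\le\ell_e/2$ and $|\dot\delta_t|\le2|\dot s_t|$. Furthermore,
\[
F_t(x)-F_t(y)=2e^{-s_t}\sinh(\delta_t/2),\qquad\psi_t(u_t(x)-u_t(y))=-\dot\delta_t .
\]
Let $\Gamma(\delta):=4(\cosh(\delta/2)-1)$, so that $\Gamma'(\delta)=2\sinh(\delta/2)$ and $\Gamma(\delta)\ge\delta^2/2$. Integration by parts gives
\[
W_e=-\int_b^Ie^{-s_t}\,d\Gamma(\delta_t)=e^{-s_b}\Gamma(\delta_b)+\int_b^I\Gamma(\delta_t)\,e^{-s_t}|\dot s_t|\,dt .
\]
Both terms on the right are nonnegative. Keeping only the second, and using $\delta_I=0$, we find
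\[
W_e\ge\frac{e^{-\ell_e/2}}4\int_b^I\delta_t^2\,|\dot\delta_t|\,dt\ge\frac{e^{-\ell_e/2}}{12}\,(\Delta_e^\psi)^3 .
\]
Together with \eqref{eq:energy}, this proves the theorem. \qed

\end{document}
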